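\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Failure of the Chang--Gursky--Yang theorem for conformal classes of negative Yamabe type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the existence of conformal metrics of positive $\sigma_2$-curvature on closed four-manifolds. Positivity of the total $\sigma_2$-curvature is necessary, and Chang, Gursky and Yang proved that it is sufficient when the Yamabe constant is positive. We show that it is not sufficient when the Yamabe constant is negative, and that no smallness condition on the Weyl energy makes it so. Every metric on a closed four-manifold can be altered in an arbitrarily small ball, at an arbitrarily small cost in Weyl energy, so that the new conformal class contains no metric of positive $\sigma_2$-curvature. We also give locally conformally flat counterexamples of positive Euler characteristic. The proofs combine a homological obstruction with estimates for the $4$-Laplacian on long tubes.
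\end{abstract}

\tableofcontents

\section{Introduction}

For a Riemannian metric $g$ on a closed connected smooth four-manifold $M$, let
\[
A_g=\frac12\Big(\Ric_g-\frac{R_g}{6}\,g\Big)
\]
be the Schouten tensor and let $W_g$ be the Weyl tensor. For a symmetric $2$-tensor $B$, put $\sigma_1(B)=\tr B$ and $\sigma_2(B)=\frac12\big((\tr B)^2-|B|^2\big)$, and write $B\in\Gamma_2$ if both are positive. By the Chern--Gauss--Bonnet formula, the total $\sigma_2$-curvature
\begin{equation}\label{eq:CGB}
\kappa(g):=\int_M\sigma_2(A_g)\,dv_g=2\pi^2\chi(M)-\frac1{16}\int_M|W_g|^2\,dv_g
\end{equation}
depends only on the conformal class of $g$. So does the Yamabe constant
\[
\mathcal Y(g)=\inf_{\phi\not\equiv0}\ \|\phi\|_{L^4}^{-2}\int_M\big(6|\nabla\phi|^2+R_g\phi^2\big)\,dv_g .
\]
We consider the problem of finding $u\in C^2(M)$ such that
\begin{equation}\label{eq:main}
\sigma_2(A_{\hat g})>0\quad\text{on }M,\qquad \hat g=e^{2u}g .
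\end{equation}
The condition $\kappa(g)>0$ is necessary. The question is whether it is sufficient, as its counterpart for the Gauss curvature of a surface is.

When $\mathcal Y(g)>0$, the answer is yes, by a theorem of Chang, Gursky and Yang \cite{CGY1}. A second proof was given by Gursky and Viaclovsky \cite{GV1}. In this case one can also make $\sigma_2(A_{\hat g})$ constant \cite{CGY2}, and the same methods lead to the conformally invariant sphere theorem of \cite{CGY3}. Criteria of a similar kind in other dimensions, again for positive scalar curvature, are due to Guan, Lin and Wang \cite{GuanLinWang} and Ge, Lin and Wang \cite{GeLinWang}. When $\mathcal Y(g)=0$, the class contains a scalar-flat metric, and so $\kappa(g)\le0$.

This leaves the case $\mathcal Y(g)<0$. It includes all negative Einstein metrics and, by an inequality of Gursky \cite{Gursky}, all metrics with $\kappa(g)>4\pi^2$. Since $\sigma_2>0$ implies $\sigma_1\ne0$, problem \eqref{eq:main} is then equivalent to
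\begin{equation}\label{eq:neg}
-A_{\hat g}\in\Gamma_2\quad\text{on }M .
\end{equation}
In the existence theory for the negative cone on closed manifolds, a condition of this type is a hypothesis on the background metric. This is so in Gursky and Viaclovsky \cite{GV2}, who solved the equations for a trace modification of $A_g$, and in Li and Nguyen \cite{LN}, who obtained Lipschitz viscosity solutions for $A_g$ itself.

The closest non-existence results concern Euclidean domains. Li and Nguyen \cite{LN} showed that a conformally Euclidean metric satisfying \eqref{eq:neg} admits no closed minimal hypersurface. Li, Nguyen and Xiong \cite{LNX} deduced that no such metric, even of class $C^1$, makes a disconnected boundary mean convex. Consequently the $\sigma_k$-Loewner--Nirenberg problem, $k\ge2$, has no differentiable solution on a domain with disconnected boundary.

Our main theorem answers the question in the remaining case. It does so on every four-manifold, and by a local modification.

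\begin{thm}\label{thm:main}
Let $(M,g_0)$ be a closed connected smooth Riemannian four-manifold, let $x_0\in M$ and let $\va>0$. Then there exist a geodesic ball $U$ about $x_0$ of radius less than $\va$ and a smooth metric $g$ on $M$ such that
\[
g=g_0\ \text{ on }M\setminus U,\qquad \int_U|W_g|^2\,dv_g<\va,\qquad \mathcal Y(g)<0,
\]
and problem \eqref{eq:main} has no solution.
\end{thm}

By \eqref{eq:CGB}, this metric satisfies $\kappa(g)>\kappa(g_0)-\va/16$. Hence we have:

\begin{cor}\label{cor:main}
If a closed connected four-manifold carries a metric with $\kappa>0$, then it carries a metric with $\kappa>0$ for which \eqref{eq:main} has no solution. On $\Sp^4$, and on every closed hyperbolic four-manifold, there are such metrics with arbitrarily small Weyl energy.
\end{cor}

Thus the hypothesis $\mathcal Y(g)>0$ in \cite{CGY1} cannot be dropped, even for simply connected manifolds. The next theorem shows that the vanishing of the Weyl tensor is not enough either.

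\begin{thm}\label{thm:lcf}
Let $N$ be a closed connected hyperbolic four-manifold with $\chi(N)>2$. Then $N\#(\Sp^1\times\Sp^3)$ carries a locally conformally flat metric $g$ with $\mathcal Y(g)<0$ and $\kappa(g)=2\pi^2(\chi(N)-2)>0$ for which \eqref{eq:main} has no solution.
\end{thm}

\begin{rem}
Every closed hyperbolic four-manifold has a finite cover with $\chi>2$. In Theorem \ref{thm:lcf}, $\sigma_2(A_{\hat g})$ is a positive multiple of the Chern--Gauss--Bonnet integrand. So the Euler characteristic is positive, but no metric in the class has a positive integrand.
\end{rem}

\begin{rem}
Both theorems exclude every positive function, not only the constants, as the $\sigma_2$-curvature of a $C^2$ metric in the class. They make no assertion about viscosity solutions.
\end{rem}

As in \cite{LNX}, the obstruction comes from a region with two ends along which the conformal factor increases. In the present problem there is neither an equation nor a boundary condition to force this behaviour, and it has to be extracted from the inequality \eqref{eq:neg} alone. We show that on a long tube the conformal factor is somewhere nearly linear, and that its slope measures how much $\sigma_2$-curvature is moved from one side of the tube to the other. We then construct a piece of manifold which contributes almost nothing to $\kappa$, but on which any solution of \eqref{eq:main} must place a definite amount of $\sigma_2$-curvature. Sufficiently many such pieces contradict \eqref{eq:CGB}.

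Section \ref{sec:tools} contains the obstruction and the analysis on tubes. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:lcf} in Section \ref{sec:lcf}.

\section{Admissible functions: an obstruction and estimates on long tubes}\label{sec:tools}

For a function $u$ on a four-manifold with metric $g$, set
\begin{equation}\label{eq:B}
B[u]:=-A_{e^{2u}g}=\nabla^2u-du\otimes du+\frac12|\nabla u|^2g-A_g .
\end{equation}
Derivatives and traces are taken with respect to $g$. Because the dimension is four,
\[
\sigma_2(A_{\hat g})\,dv_{\hat g}=\sigma_2(B[u])\,dv_g,\qquad \hat g=e^{2u}g .
\]
We call $u$ \emph{admissible} for $g$ if it is smooth and $B[u]\in\Gamma_2$ everywhere. The inequality \eqref{eq:neg} is open in $C^2$. Therefore, if $\mathcal Y(g)<0$ and \eqref{eq:main} has a solution, an admissible function exists.

\subsection{Pointwise inequalities and a homological obstruction}

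Write $\Delta_4u=\Div(|\nabla u|^2\nabla u)$. Both statements in the following lemma are known. For the relation between the $n$-Laplacian and the Ricci curvature of conformal metrics, see Ma and Qing \cite{MaQing}.

\begin{lem}\label{lem:point}
If $u$ is admissible for $g$, then $B[u]$ has positive trace on every $3$-plane, and
\begin{equation}\label{eq:4lap}
\Delta_4u\ge\Ric_g(\nabla u,\nabla u).
\end{equation}
\end{lem}

\begin{proof}
Let $B=B[u]$, let $\mathring B$ be its trace-free part, and let $e$ be a unit vector. Since $B\in\Gamma_2$, we have $|\mathring B|^2<\frac34(\tr B)^2$. Also $\mathring B(e,e)^2\le\frac34|\mathring B|^2$. Hence
\[
-\frac12\tr B<B(e,e)<\tr B .
\]
The upper bound says that the trace of $B$ on $e^\perp$ is positive. Using the lower bound, \eqref{eq:B} and $\Ric_g=2A_g+(\tr A_g)g$, we find
\[
0\le|\nabla u|^2\tr B+2B(\nabla u,\nabla u)=\Delta_4u-\Ric_g(\nabla u,\nabla u).\qedhere
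\]
\end{proof}

The next proposition is a relative of \cite[Theorem 1.2]{LNX}, which was proved with minimal hypersurfaces. Since our functions are smooth, we can use instead the Morse-theoretic argument familiar from the theory of $p$-convexity \cite{Sha,Wu}.

\begin{prop}\label{prop:obs}
Let $(X,g)$ be a compact four-manifold with non-empty boundary, and suppose that $A_g$ has non-negative trace on every $3$-plane. Let $v$ be admissible for $g$. If a closed hypersurface $S\subset X$ satisfies
\[
\max_Sv<\min_{\partial X}v,
\]
then $[S]=0$ in $H_3(X;\Z_2)$.
\end{prop}

\begin{proof}
The hypotheses on $v$ are open in $C^2$, so we may assume that its interior critical points are non-degenerate. At a critical point, $\nabla^2v=B[v]+A_g$. By Lemma \ref{lem:point}, this has positive trace on every $3$-plane, and so the Morse index is at most $2$.

Take a regular value $c$ with $\max_Sv<c<\min_{\partial X}v$. The set $\{v\le c\}$ is compact and lies in the interior of $X$. It therefore has the homotopy type of a CW complex of dimension at most $2$, and its third homology vanishes. As it contains $S$, we conclude that $[S]=0$.
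\end{proof}

\subsection{Existence of a slope on each tube}

\begin{defn}\label{def:tubes}
Let $K$ be a compact, possibly disconnected, Riemannian four-manifold whose metric is a product near $\partial K$. Suppose that the components of $\partial K$ are matched in isometric pairs, and that each is a unit sphere $\Sp^3$ or a flat $3$-torus. For $L\ge1$, join each pair by a product tube $[0,L]\times Y$, where $Y$ is the common cross-section. We call the resulting closed manifolds $(M_L,g_L)$ a family with long tubes.
\end{defn}

On the tubes we have $\Ric\ge0$, $W=0$ and $\sigma_2(A)=0$. From now on we fix $p=7/2$; only $3<p<4$ matters.

\begin{prop}\label{prop:slope}
Let $(M_L,g_L)$ be a family with long tubes, let $L_j\to\infty$, and let $u_j$ be admissible for $g_{L_j}$. Fix one of the tubes $[0,L_j]\times Y$. After passing to a subsequence, there exist numbers $t_j$, $c_j$ and $w$, with $t_j\to\infty$ and $L_j-t_j\to\infty$, such that
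\begin{equation}\label{eq:slope}
u_j(t_j+s,y)-c_j\longrightarrow ws\quad\text{in }W^{1,p}_{\rm loc}(\R\times Y).
\end{equation}
Moreover, for almost every $s$ the convergence is uniform on $\{s\}\times Y$.
\end{prop}

We call $w$ the \emph{slope} of $(u_j)$ on the tube. It changes sign when the direction of the tube is reversed. The proof uses the following form of an estimate of Boccardo and Gallou\"et \cite{BG}.

\begin{lem}\label{lem:BG}
Let $D$ be a compact connected Riemannian four-manifold with smooth boundary. If $v\in W^{1,4}(D)$ satisfies
\[
\int_{\{a<v<b\}}|\nabla v|^4\le\Lambda(b-a)\quad\text{for all }a<b,
\]
then $\|\nabla v\|_{L^p(D)}\le C(D)\Lambda^{1/3}$.
\end{lem}

\begin{proof}
We may assume that $\Lambda>0$. After dividing $v$ by $\Lambda^{1/3}$ and adding a constant, we may take $\Lambda=1$ and assume that $0$ is a median of $v$. Summing the hypothesis over unit intervals gives
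\[
\int_D\frac{|\nabla v|^4}{(1+|v|)^2}\le4 .
\]
The function $\operatorname{sgn}(v)\big((1+|v|)^{1/2}-1\big)$ thus has median $0$ and gradient bounded in $L^4$. By the Poincar\'e and Sobolev inequalities, it is bounded in every $L^q$ with $q<\infty$. H\"older's inequality now gives
\[
\int_D|\nabla v|^p\le\Big(\int_D\frac{|\nabla v|^4}{(1+|v|)^2}\Big)^{\frac p4}\Big(\int_D(1+|v|)^{\frac{2p}{4-p}}\Big)^{1-\frac p4}\le C(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Constants $C$ are independent of $j$. Put $\mathbf a(\xi)=|\xi|^2\xi$. We use the elementary inequalities
\begin{align}
\langle\mathbf a(\xi)-\mathbf a(\zeta),\xi-\zeta\rangle&\ge\tfrac12(|\xi|^2+|\zeta|^2)|\xi-\zeta|^2\ge\tfrac14|\xi-\zeta|^4,\label{eq:mono}\\
|\mathbf a(\xi)-\mathbf a(\zeta)|&\le\tfrac32(|\xi|^2+|\zeta|^2)|\xi-\zeta|.\label{eq:lip}
\end{align}

\medskip
\noindent\underline{Step 1:} We bound $\Delta_4u_j$ in $L^1$.

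Since $M_{L_j}$ is closed, the positive and negative parts of $\Delta_4u_j$ have the same integral, which we denote by $\Lambda_j$. For $a<b$, integration against $\min\{(u_j-a)^+,b-a\}$ yields
\begin{equation}\label{eq:trunc}
\int_{\{a<u_j<b\}}|\nabla u_j|^4\le\Lambda_j(b-a).
\end{equation}
By \eqref{eq:4lap}, we have $\Delta_4u_j\ge0$ on the tubes and $\Delta_4u_j\ge-C|\nabla u_j|^2$ on $K$. Applying Lemma \ref{lem:BG} on each component of $K$, we obtain
\[
\Lambda_j\le C\int_K|\nabla u_j|^2\le C\Lambda_j^{2/3}.
\]
Hence $\Lambda_j\le C$. Another application of \eqref{eq:trunc} and Lemma \ref{lem:BG} gives
\begin{equation}\label{eq:unit}
\|\nabla u_j\|_{L^p([t,t+1]\times Y)}\le C\quad\text{for }0\le t\le L_j-1 .
\end{equation}

\medskip
\noindent\underline{Step 2:} We extract a $4$-harmonic limit with bounded gradient.

Divide the tube into $\lfloor\sqrt{L_j}\rfloor$ segments of equal length. On one of them, the integral of the non-negative function $\Delta_4u_j$ is at most $C/\lfloor\sqrt{L_j}\rfloor$. Let $t_j$ be the midpoint of this segment. Put $\tilde u_j(s,y)=u_j(t_j+s,y)-c_j$, where $c_j$ is chosen so that $\tilde u_j$ has mean zero on $[0,1]\times Y$. For every fixed $\ell\ge3$,
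\[
m_j:=\int_{D_\ell}|\Delta_4\tilde u_j|\longrightarrow0,\qquad D_\ell:=[-\ell,\ell]\times Y .
\]

Let $h_j\in W^{1,4}(D_\ell)$ be the $4$-harmonic function with the boundary values of $\tilde u_j$, and let $z_j=\tilde u_j-h_j$. For $a<b$, set $\tau(z)=\int_0^z\mathbf 1_{(a,b)}$. Testing the difference of the two equations with $\tau(z_j)$ and using \eqref{eq:mono}, we get
\[
\int_{\{a<z_j<b\}}|\nabla z_j|^4\le4m_j(b-a).
\]
By Lemma \ref{lem:BG}, $\nabla z_j\to0$ in $L^p(D_\ell)$. Consequently, for large $j$, the function $h_j$ satisfies a bound of the form \eqref{eq:unit} on each unit segment of $D_\ell$, with a constant independent of $\ell$.

We now use two interior estimates for $4$-harmonic functions. The supremum is controlled locally by the $L^p$ norm \cite[Chapter 3]{HKM}, and the $C^{1,\alpha}$ norm is controlled locally by the supremum \cite{DiB,Tol}. Together with the Poincar\'e inequality, these give $\|\nabla h_j\|_{C^\alpha(D_{\ell-2})}\le C$ for large $j$, with $C$ independent of $\ell$. By a diagonal argument, a subsequence of $\tilde u_j$ converges in $W^{1,p}_{\rm loc}$ to a $4$-harmonic function $h\in C^1(\R\times Y)$ with bounded gradient.

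\medskip
\noindent\underline{Step 3:} We show that $h$ is an affine function of $s$.

Let $\iota$ be an isometry of $Y$, and put $h^\iota(s,y)=h(s,\iota y)$. The function $z=h^\iota-h$ is bounded, because $\nabla h$ is bounded and $Y$ is compact. Set
\[
F=\mathbf a(\nabla h^\iota)-\mathbf a(\nabla h),\qquad e=\langle F,\nabla z\rangle\ge0 .
\]
Then $\Div F=0$ weakly, and $|F|^2\le Ce$ by \eqref{eq:mono} and \eqref{eq:lip}. Let $\eta=\eta(s)$ equal $1$ on $[-\ell,\ell]$, vanish outside $[-2\ell,2\ell]$, and satisfy $|\eta'|\le2/\ell$. Testing with $\eta^2z$ and applying the Cauchy--Schwarz inequality, we find
\[
\int\eta^2e\le C\int|\eta'|^2\le\frac C\ell .
\]
Thus $e\equiv0$, and $z$ is constant by \eqref{eq:mono}. Its mean on each slice is zero, so $z\equiv0$.

The isometries of $Y$ act transitively. Hence $h$ depends only on $s$, and the equation says that $(h')^3$ is constant. This proves \eqref{eq:slope}, after adding a constant to $c_j$. By Fubini's theorem, a further subsequence converges in $W^{1,p}(\{s\}\times Y)$ for almost every $s$. Since $p>3=\dim Y$, that convergence is uniform.
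\end{proof}

\subsection{The slope and the distribution of $\sigma_2$-curvature}

Suppose now that the tube in Proposition \ref{prop:slope} is flat and separates $M_{L_j}$. Let $E_j^-$ and $E_j^+$ be the parts of $M_{L_j}$ attached to it at $t=0$ and $t=L_j$, respectively. The numbers
\[
\kappa^\pm=\int_{E_j^\pm}\sigma_2(A_{g_{L_j}})
\]
do not depend on $j$, since $\sigma_2(A)=0$ on all tubes. Fix a smooth function $\varphi:\R\to[0,1]$ with $\varphi=0$ on $(-\infty,0]$ and $\varphi=1$ on $[1,\infty)$. Let $\varphi_j$ equal $\varphi(t-t_j)$ on the tube, $0$ on $E_j^-$ and $1$ on $E_j^+$.

\begin{lem}\label{lem:flux}
With $w$ the slope of $(u_j)$ on this tube,
\begin{align}
\lim_{j\to\infty}\int\varphi_j\,\sigma_2(B[u_j])&=\kappa^+-\tfrac12w^3|Y|,\label{eq:flux+}\\
\lim_{j\to\infty}\int(1-\varphi_j)\,\sigma_2(B[u_j])&=\kappa^-+\tfrac12w^3|Y|.\label{eq:flux-}
\end{align}
\end{lem}

\begin{proof}
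We start from the divergence structure of $\sigma_2$; see \cite{Via}. Let $T(B)=(\tr B)g-B$. For any metric, $T(A)=\frac14Rg-\frac12\Ric$ is divergence free. For $g_r=e^{2ru}g$, it follows from \eqref{eq:B} that
\[
\frac{d}{dr}\big(\sigma_2(A_{g_r})\,dv_{g_r}\big)=-\Div_{g_r}\big(T_{g_r}(A_{g_r})\nabla^{g_r}u\big)\,dv_{g_r}=\Div_g\big(T(B[ru])\nabla u\big)\,dv_g .
\]
Therefore
\begin{equation}\label{eq:div}
\sigma_2(B[u])-\sigma_2(A_g)=\Div V,\qquad V=\int_0^1T(B[ru])\nabla u\,dr .
\end{equation}
On a flat tube $A_g=0$, and a direct computation gives
\[
V=\tfrac12T(\nabla^2u)\nabla u+\tfrac12|\nabla u|^2\nabla u .
\]
Integrating by parts on a slice, we have
\[
\int_{\{t\}\times Y}T(\nabla^2u)(\nabla u,\partial_t)=\int_{\{t\}\times Y}\big(u_t\Delta_Yu-\langle\nabla^Yu_t,\nabla^Yu\rangle\big)=-\frac{d}{dt}\int_{\{t\}\times Y}|\nabla^Yu|^2 .
\]
Now take $u=u_j$ and multiply \eqref{eq:div} by $\varphi_j$. With $\tilde u_j(s,y)=u_j(t_j+s,y)-c_j$, we obtain
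\[
\int\varphi_j\,\sigma_2(B[u_j])-\kappa^+=-\frac12\int_{[0,1]\times Y}\Big(\varphi'\,|\nabla\tilde u_j|^2\,\partial_s\tilde u_j+\varphi''\,|\nabla^Y\tilde u_j|^2\Big).
\]
By \eqref{eq:slope} and $p>3$, the right-hand side tends to $-\frac12w^3|Y|$. This is \eqref{eq:flux+}. Finally, \eqref{eq:div} gives $\int\sigma_2(B[u_j])=\kappa^-+\kappa^+$, and \eqref{eq:flux-} follows.
\end{proof}

\section{Non-existence on arbitrary manifolds: Theorem \ref{thm:main}}\label{sec:main}

\subsection{Outline of the argument}

There are three steps.

\medskip
\noindent\underline{Step 1:} We construct a metric of small Weyl energy on $\Sp^4$ which splits along a flat $3$-torus as $H\cup Z$. The piece $H$ has total $\sigma_2$-curvature close to $4\pi^2$. The piece $Z$ is diffeomorphic to $D^2\times\T^2$ and satisfies the curvature hypothesis of Proposition \ref{prop:obs}.

\medskip
\noindent\underline{Step 2:} We join two such spheres $H\cup Z$ and $H'\cup Z'$ into a chain with three long tubes,
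\begin{equation}\label{eq:chain}
H\ \overset{\T^3}{\longleftrightarrow}\ Z\ \overset{\Sp^3}{\longleftrightarrow}\ Z'\ \overset{\T^3}{\longleftrightarrow}\ H',
\end{equation}
and attach many copies of this chain to $M$ through their pieces $H$.

\medskip
\noindent\underline{Step 3:} We determine the signs of the three slopes in \eqref{eq:chain}, from left to right. The sign of the last one shows that no $\sigma_2$-curvature can be moved out of $H'$. Summing over the chains contradicts \eqref{eq:CGB}.

\medskip
Formula \eqref{eq:CGB} also holds on a compact manifold whose metric is a product near the boundary, as one sees by doubling. We use this without further comment.

\subsection{Step 1: A four-sphere of small Weyl energy}

We need the following theorem of Ivan\v si\'c \cite{Iv1,Iv2}, which concerns the orientable double cover of a manifold of Ratcliffe and Tschantz \cite{RT}.

\begin{thm}[Ivan\v si\'c]\label{thm:Iv}
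There is a complete hyperbolic four-manifold $N_0$ of finite volume, with five cusps whose cross-sections are $3$-tori, which has the following property. If the cusps are truncated and a copy of $D^2\times\T^2$ is attached to each, with $\partial D^2$ running along a suitable primitive vector of the cusp lattice, then the resulting manifold is diffeomorphic to the standard $\Sp^4$.
\end{thm}

Filling the cusps of hyperbolic manifolds is a standard source of metrics; compare Anderson \cite{And}. We only need to control the Weyl energy, and for this it is enough to collapse the fillings.

\begin{lem}\label{lem:sphere}
For every $\va_1>0$ there exist a metric on $\Sp^4$ and a decomposition $\Sp^4=H\cup Z$ into compact connected pieces with common boundary such that:
\begin{enumerate}
\item[(i)] $\partial H=\partial Z$ is a flat $3$-torus near which the metric is a product, and $\chi(H)=2$, $\chi(Z)=0$;
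\item[(ii)] $0<\int_Z|W|^2\le\int_{\Sp^4}|W|^2<\va_1$;
\item[(iii)] $Z$ contains a flat ball, and on $Z$ the Schouten tensor has non-negative trace on every $3$-plane;
\item[(iv)] $H$ contains a conformally flat ball, and there is a smooth function $\phi$ supported in the interior of $H$ with $\int(6|\nabla\phi|^2+R\phi^2)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
The hyperbolic manifold $N_0$ has finite volume and $R=-12$. Hence a cut-off function $\phi_0$ which equals $1$ on a sufficiently large compact set and has gradient at most $1$ satisfies $\int(6|\nabla\phi_0|^2+R\phi_0^2)<0$.

A cusp metric $dr^2+e^{-2r}h$, with $h$ flat, is conformal to $dt^2+h$, where $t=e^r$. We truncate the cusps beyond the support of $\phi_0$ and change the metric conformally so that it is a product near the boundary. Identify each boundary torus affinely with $(\R/\Z)\times(\R^2/\Z^2)$, with coordinates $(\theta,y)$, so that the first factor is the curve to be filled. In these coordinates $h$ has constant coefficients.

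Fix a rotationally symmetric metric $\gamma$ on $D^2$ with Gauss curvature $k\ge0$, which is flat near the centre and is a product near the boundary, the boundary having length $1$. For $\delta>0$, give $D^2\times\T^2$ the metric $\gamma+\delta^2|dy|^2$. Its Schouten tensor has eigenvalues
\[
\Big(\frac k3,\ \frac k3,\ -\frac k6,\ -\frac k6\Big),
\]
and any three of them have non-negative sum. Moreover $\sigma_2(A)=-k^2/12$. By \eqref{eq:CGB}, the Weyl energy of this piece is $\frac43\delta^2\int_{D^2}k^2$. This is positive and tends to zero with $\delta$. Fix $\delta$ so that it is less than $\va_1/10$.

For each cusp, choose a smooth path $h(s)$, $0\le s\le1$, of metrics with constant coefficients from $h$ to $d\theta^2+\delta^2|dy|^2$, constant near the endpoints. The metric $dt^2+h(t/\ell)$ on $[0,\ell]\times\T^3$ has curvature $O(\ell^{-2})$ and volume $O(\ell)$. Its Weyl energy is therefore $O(\ell^{-3})$, and is less than $\va_1/10$ for large $\ell$.

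Attach these five collars and then the five fillings. By Theorem \ref{thm:Iv}, we obtain a smooth metric on $\Sp^4$, and its Weyl energy is less than $\va_1$. Let $Z$ be one of the fillings and let $H$ be the closure of its complement. Properties (i)--(iii) have been verified. Property (iv) follows from the choice of $\phi_0$ and the conformal covariance of $-6\Delta+R$.
\end{proof}

\subsection{Step 2: The metrics $g_L$}

Let $(M,g_0)$, $x_0$ and $\va$ be as in Theorem \ref{thm:main}. We may assume that $\va<1$. Fix a positive integer
\begin{equation}\label{eq:J}
J>2\chi(M),
\end{equation}
and apply Lemma \ref{lem:sphere} with $\va_1=\va/(4J)$.

We first flatten $g_0$ near $x_0$, as in Kobayashi's treatment of the Weyl energy of connected sums \cite{Kob}. In normal coordinates, $(g_0)_{ij}-\delta_{ij}=O(|x|^2)$. Cutting off this difference gives a metric $g_1$ which is flat on $B_r(x_0)$, equals $g_0$ outside $U:=B_{2r}(x_0)$, and has curvature bounded independently of $r$. We fix $r<\va/2$ so small that $\int_U|W_{g_1}|^2<\va/2$.

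Near a point where a metric is conformally flat, a conformal change turns a punctured neighbourhood into a round half-cylinder. Connected sums at such points can thus be formed without changing the Weyl energy. In this way we attach $J$ copies of $H$ to $(M,g_1)$ at points of $B_r(x_0)$. The result is a manifold $K_0$ with $J$ boundary tori.

Let $g_Z$ be the metric of $Z$, and let $x$ be Euclidean coordinates on a flat ball $\{|x|<4\rho\}\subset Z$. Choose a smooth function $\psi$ on $Z\setminus\{x=0\}$ which equals $-\log|x|$ for $|x|\le2\rho$ and vanishes outside $\{|x|<3\rho\}$. Put
\[
Z_*=\big(Z\setminus\{|x|<\rho\},\ e^{2\psi}g_Z\big).
\]
Its boundary consists of a flat torus and a unit sphere, and its metric is a product near both.

To each boundary torus of $K_0$ we now attach, in order and by tubes of length $L$, a copy of $Z_*$, a second copy $Z'_*$ of $Z_*$, and a copy $H'$ of $H$, as in \eqref{eq:chain}. This defines a family with long tubes $(M_L,g_L)$.

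The manifold $M_L$ is the connected sum of $M$ with $2J$ standard four-spheres, formed inside $U$. We may therefore identify it with $M$ by a diffeomorphism which is the identity outside $U$. For every $L$,
\begin{equation}\label{eq:props}
g_L=g_0\ \text{ on }M\setminus U,\qquad\int_U|W_{g_L}|^2<\frac\va2+2J\va_1=\va,\qquad\mathcal Y(g_L)<0 .
\end{equation}
The last inequality follows from Lemma \ref{lem:sphere}(iv), applied in a piece $H'$.

We record a description of the union of $Z_*$ with its two adjacent tubes. Let $Z_L$ be $Z$ extended by the flat tube, and continue to write $g_Z$ for its metric. The Schouten tensor of $g_Z$ has non-negative trace on every $3$-plane throughout $Z_L$. If the coordinate $t$ on the spherical tube increases away from $Z_*$, the substitution $|x|=\rho e^{-t}$ identifies the union with $Z_L\setminus\{|x|<\rho e^{-L}\}$. On this set,
\begin{equation}\label{eq:gauge}
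g_L=e^{2\psi}g_Z,\qquad
\psi=\begin{cases}t-\log\rho&\text{on the spherical tube},\\ 0&\text{on the flat tube}.\end{cases}
\end{equation}
The same description applies to $Z'_*$.

\subsection{Step 3: The signs of the slopes and the end of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of \eqref{eq:props}, it suffices to show that $g_L$ has no admissible function when $L$ is large. Suppose instead that $u_j$ is admissible for $g_{L_j}$, where $L_j\to\infty$. Pass to a subsequence for which the conclusion of Proposition \ref{prop:slope} holds on all $3J$ tubes. Fix one of the chains.

\medskip
\noindent\underline{Claim:} Consider either of the pieces $Z_*$ and $Z'_*$. Let $a$ and $b$ be the slopes on the adjacent flat tube and the adjacent spherical tube, respectively, both directed away from this piece. Then $a\le0$ or $b\le-1$.

\medskip
\noindent\underline{Proof of the claim:} Suppose that $a>0$ and $b>-1$. By \eqref{eq:gauge}, $v_j=u_j+\psi$ is admissible for $g_Z$. Its slopes on the two tubes are $a$ and $b+1$, and both are positive.

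By the uniform convergence on slices in Proposition \ref{prop:slope}, for large $j$ there are slices $T_0,T_1$ of the flat tube and slices $S_0,S_1$ of the spherical tube such that
\[
\max_{T_0}v_j<\min_{T_1}v_j,\qquad\max_{S_0}v_j<\min_{S_1}v_j,
\]
where $T_0$ and $S_0$ are the ones closer to the piece. Let $X\subset Z_L$ be the compact connected region bounded by $T_1$ and $S_1$. Let $S$ be whichever of $T_0$ and $S_0$ has the smaller maximum of $v_j$. Then $\max_Sv_j<\min_{\partial X}v_j$, and Proposition \ref{prop:obs} gives $[S]=0$ in $H_3(X;\Z_2)$. But $S$ separates $T_1$ from $S_1$, so it has odd intersection number with an arc joining them. This contradiction proves the claim.

\medskip
Let $w_1$ be the slope on the tube from $Z_*$ to $K_0$, let $w_2$ be the slope on the tube from $Z_*$ to $Z'_*$, and let $w_3$ be the slope on the tube from $Z'_*$ to $H'$.

Apply Lemma \ref{lem:flux} to the first of these tubes. Here $E_j^-$ is diffeomorphic to $Z\#\Sp^4$, which has Euler characteristic $0$. By \eqref{eq:CGB} and Lemma \ref{lem:sphere}(ii),
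\[
\kappa^-=-\frac1{16}\int_{E_j^-}|W|^2<0 .
\]
The left-hand side of \eqref{eq:flux-} is non-negative, and so $w_1>0$.

The claim for $Z_*$, with $(a,b)=(w_1,w_2)$, now gives $w_2\le-1$. For $Z'_*$ we have $(a,b)=(w_3,-w_2)$ and $-w_2\ge1$, so the claim gives $w_3\le0$.

Finally, apply Lemma \ref{lem:flux} to the third tube, for which $E_j^+=H'$. From \eqref{eq:flux+}, \eqref{eq:CGB} and Lemma \ref{lem:sphere}, we obtain
\begin{equation}\label{eq:mass}
\lim_{j\to\infty}\int\varphi_j\,\sigma_2(B[u_j])\ge\int_{H'}\sigma_2(A)\ge4\pi^2-\frac{\va_1}{16}>\pi^2 .
\end{equation}
The functions $\varphi_j$ belonging to different chains take values in $[0,1]$ and have disjoint supports. Since $\sigma_2(B[u_j])>0$ everywhere, we may sum \eqref{eq:mass} over the $J$ chains. For large $j$ this yields
\[
J\pi^2<\int_M\sigma_2(B[u_j])=\kappa(g_{L_j})\le2\pi^2\chi(M),
\]
which contradicts \eqref{eq:J}.
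\end{proof}

\section{The locally conformally flat case: Theorem \ref{thm:lcf}}\label{sec:lcf}

In this case the topology supplies a homologically non-trivial hypersurface, and one tube is enough.

\begin{proof}[Proof of Theorem \ref{thm:lcf}]
Let $P=\Sp^1\times\Sp^3$ with the standard product metric $g_P$. This metric is locally conformally flat, and its Schouten tensor has eigenvalues $(-\frac12,\frac12,\frac12,\frac12)$. In particular, $\tr A_{g_P}=1$ and the trace on every $3$-plane is positive. Fix $q\in P$, conformally flat coordinates $x$ centred at $q$, and a slice $S=\{\theta\}\times\Sp^3$ which does not contain $q$.

Points have zero $W^{1,2}$-capacity, and $N$ has negative scalar curvature. So there is a smooth function $\phi$ on $N$ which vanishes on a small ball and satisfies $\int_N(6|\nabla\phi|^2+R\phi^2)<0$. Form the conformal connected sum of $N$ and $P$, inside this ball and at $q$, with a spherical tube of length $L$. We obtain a family with long tubes $(M_L,g_L)$ of locally conformally flat metrics on $N\#P$. They satisfy $\mathcal Y(g_L)<0$ and, by \eqref{eq:CGB}, $\kappa(g_L)=2\pi^2(\chi(N)-2)$.

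As in \eqref{eq:gauge}, the tube together with the summand $P$ is identified with $P\setminus\{|x|<\rho e^{-L}\}$, for a fixed small $\rho$. On this set $g_L=e^{2\psi}g_P$, where $\psi$ does not depend on $L$ and $\psi=-\log|x|+O(1)$ as $x\to0$.

Suppose that $u_j$ is admissible for $g_{L_j}$, where $L_j\to\infty$. Then $v_j=u_j+\psi$ is admissible for $g_P$. By Proposition \ref{prop:slope}, along a subsequence there are radii $r_j\to0$ such that, with $X_j=P\setminus\{|x|<r_j\}$,
\begin{equation}\label{eq:osc}
\max_{\partial X_j}v_j-\min_{\partial X_j}v_j\le C .
\end{equation}
The inequality $\tr B[v_j]>0$ reads $(-\Delta+1)e^{v_j}<0$. Let $G>0$ be the Green's function of $-\Delta+1$ on $P$ with pole at $q$. Since $G\ge C^{-1}|x|^{-2}$ near $q$, the maximum principle gives
\[
e^{v_j}\le Cr_j^2\,G\,\max_{\partial X_j}e^{v_j}\quad\text{on }X_j .
\]
The function $G$ is bounded on $S$. Together with \eqref{eq:osc}, this shows that
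\[
\max_Sv_j\le\min_{\partial X_j}v_j+2\log r_j+C<\min_{\partial X_j}v_j
\]
for large $j$. By Proposition \ref{prop:obs}, $S$ is null-homologous modulo $2$ in $X_j$, and hence in $P$. This is false. Therefore $g_L$ has no admissible function when $L$ is large, and we take $g=g_L$.
\end{proof}

\end{document}
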